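\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Cv}{\operatorname{Cv}}

\title{A remark on convexity and quantum ergodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Rivi\`ere's extension of the Quantum Ergodicity Theorem to compact Riemannian manifolds whose geodesic flow need not be ergodic. It consists in applying Jensen's inequality to a single function, the distance to the closed convex hull of the Birkhoff measures.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed, connected, smooth Riemannian manifold of dimension $d$. The geodesic flow $g^t$ acts on the unit cotangent bundle $S^*M$ and preserves the Liouville probability measure $L$. Fix any orthonormal basis $(\psi_j)_{j\geq 1}$ of $L^2(M)$ such that
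$$-\Delta_g\psi_j=\lambda_j^2\psi_j,\qquad 0\leq\lambda_1\leq\lambda_2\leq\ldots$$
The position of $\psi_j$ in phase space is recorded by the distribution
$$\mu_j(a):=\langle\psi_j,\Op(a)\psi_j\rangle,\qquad a\in\mathcal{C}^{\infty}(S^*M),$$
where $\Op(a)$ is a pseudodifferential operator of order $0$ whose principal symbol is $a$. The accumulation points\footnote{We give $\mathcal{D}'(S^*M)$ its weak topology. On bounded subsets, which are the only ones we meet, it is metrizable and agrees with the strong topology. Accumulation points are thus limits of subsequences.} of $(\mu_j)$ do not depend on the quantization $\Op$. As usual, we choose it so that real symbols give selfadjoint operators, and from now on test functions and distributions are real.

When $L$ is ergodic, the theorem of Shnirelman, Zelditch and Colin de Verdi\`ere~\cite{Sh74, Ze87, CdV85} asserts that $\mu_j\rightarrow L$ along a set of density\footnote{A set $S\subset\mathbb{N}$ has density $1$ when $\frac{1}{n}\sharp\{j\in S: j\leq n\}\rightarrow 1$.} $1$. Rivi\`ere~\cite{Ri13} found a version which holds on every $M$: along a set of density $1$, all accumulation points lie in the closed convex hull of the measures carried by typical geodesics. He deduced equidistribution results for flows with divided phase space and for nonpositively curved surfaces. Related results on manifolds with boundary are due to Galkowski~\cite{Ga14}.

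The purpose of this note is to give a simpler proof of Rivi\`ere's theorem, in its full generality. The known argument controls observables one at a time, and then recovers the convex hull by duality. We estimate directly the distance from $\mu_j$ to the convex hull.

\section{Statement of the main result}\label{s:statement}

Write $\mathcal{P}$ for the set of Borel probability measures on $S^*M$, and $\mathcal{M}\subset\mathcal{P}$ for the $g^t$-invariant ones. Both sets are convex and compact for the weak-$\star$ topology, which coincides on them with the topology of $\mathcal{D}'(S^*M)$. For $\rho\in S^*M$ and $T>0$, set
$$\delta_{\rho}^T:=\frac{1}{T}\int_0^T\delta_{g^t\rho}\,dt\in\mathcal{P}.$$
Following~\cite{Ri13}, a set $\Lambda\subset S^*M$ is said to have the Birkhoff property if
\begin{equation}\label{e:birkhoff}
\text{for every }\rho\in\Lambda,\quad \delta_{\rho}^T\ \text{converges to some}\ L_{\rho}\in\mathcal{M}\ \text{as}\ T\rightarrow+\infty.
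\end{equation}
The closed convex hull of $\{L_{\rho}:\rho\in\Lambda\}$ in $\mathcal{D}'(S^*M)$ is then a compact subset of $\mathcal{M}$, denoted by $\Cv(\Lambda)$. Birkhoff's theorem provides such sets $\Lambda$ of full measure.

\begin{theo}[Rivi\`ere~\cite{Ri13}, Theorem 2.1]\label{t:main}
Suppose that $\Lambda$ satisfies~\eqref{e:birkhoff} and that $L(\Lambda)=1$. Then there is a set $S\subset\mathbb{N}$ of density $1$ such that $\Cv(\Lambda)$ contains every accumulation point of $(\mu_j)_{j\in S}$.
\end{theo}

If $L$ is ergodic, one can arrange that $\Cv(\Lambda)=\{L\}$, and this is the usual Quantum Ergodicity Theorem.

The proof in~\cite{Ri13} has three stages. First, for one observable $a$, the numbers $\mu_j(a)$ are bounded along a set of density $1$. This uses the Friedrichs quantization, a truncation of time averages inspired by Sj\"ostrand~\cite{Sj00}, and a diagonal extraction. Next, a second diagonal extraction treats countably many observables together. Finally, the dual of $\mathcal{D}'(S^*M)$ is identified and the Hahn--Banach theorem is applied.

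We replace these stages by one inequality, whose proof takes a few lines. Let $\mathcal{K}\subset\mathcal{D}'(S^*M)$ be the convex hull of $\mathcal{P}\cup\{\mu_j:j\geq 1\}$.

\begin{lemm}\label{l:main}
Let $\Lambda$ be as in theorem~\ref{t:main}. For every continuous convex function $F:\mathcal{K}\rightarrow\mathbb{R}$,
$$\limsup_{n\rightarrow+\infty}\frac{1}{n}\sum_{j=1}^nF(\mu_j)\leq\int_{\Lambda}F(L_{\rho})\,dL(\rho).$$
\end{lemm}

To get the theorem, we take for $F$ the distance to $\Cv(\Lambda)$, which makes the right-hand side vanish. The set $S$ is then given by an explicit formula. No truncation, auxiliary quantization, diagonal extraction or separation theorem is needed.

Convexity has a long history in this subject. Zelditch~\cite{Ze96} explained the ergodic case by the fact that $L$ is at once an extreme point and the limiting barycenter of the eigenstates; see also Korinman~\cite{Ko16} for an argument of this kind in another setting. The closest precedent of lemma~\ref{l:main} is in~\cite[\S 3]{Ze06}, where Zelditch bounds the means of $\varphi(\mu_j(a)-L(a))$, for a smooth convex function $\varphi$ of one real variable, by time averaging and trace inequalities. Used in~\cite{Ri13}, that bound would shorten the first stage and leave the other two. What we add is to let the convex function depend on the whole distribution $\mu_j$, and to choose it equal to the distance. In the language of Choquet theory~\cite{Ph01}, the lemma reflects the classical fact that the ergodic decomposition of $L$ is maximal among its decompositions into invariant measures. We will not use this theory.

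\subsection*{Organization of the note}
Section~\ref{s:appli} shows how lemma~\ref{l:main} gives back two other estimates from~\cite{Ri13}. The proofs of the lemma and of the theorem are in section~\ref{s:proof}, which is independent of section~\ref{s:appli}.

\section{Applications of lemma~\ref{l:main}}\label{s:appli}

\subsection{A single observable}
Fix $a\in\mathcal{C}^{\infty}(S^*M)$, and let $I$ be the closed interval between the essential infimum and the essential supremum of $\rho\mapsto L_{\rho}(a)$. With $F(u)=\operatorname{dist}(u(a),I)$, the lemma shows that $\operatorname{dist}(\mu_j(a),I)$ tends to $0$ in Ces\`aro mean. It therefore tends to $0$ along a set of density $1$, as in paragraph~\ref{ss:theo}. This is Lemma~2.3 of~\cite{Ri13}, which appears here as a by-product.

\subsection{Divided phase space}
Suppose that $L$ is ergodic on an invariant set $\Lambda'$ of measure $p>0$. Suppose also that some smooth function $\chi\geq 0$ with $L(\chi)=p$ vanishes almost everywhere outside $\Lambda'$. By Birkhoff's theorem, $L_{\rho}(\chi)$ is almost everywhere the indicator function of $\Lambda'$. The lemma, with $F(u)=(u(\chi)-1)_+$, shows that $(\mu_j(\chi)-1)_+$ tends to $0$ in Ces\`aro mean. For $0<s<p$, evaluate the inequality
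$$x\leq s+(1-s)\mathbf{1}_{\{x\geq s\}}+(x-1)_+$$
at $x=\mu_j(\chi)$ and average over $j$. By the local Weyl law, the mean of the left-hand side tends to $p$. Hence $\{j:\mu_j(\chi)\geq s\}$ has lower density at least $(p-s)/(1-s)$. This is the estimate behind Proposition~3.5 of~\cite{Ri13}.

\section{Proof of the main result}\label{s:proof}

\subsection{Preliminary remarks}

We use two textbook facts about eigenfunctions. Both hold on every $M$ and both are also used in~\cite{Ri13}; see~\cite[\S 2]{Ze06} or~\cite[Chapters 5 and 15]{Zw12}.

\begin{itemize}
\item[(A)] Every subsequence of $(\mu_j)$ has a further subsequence which converges to an element of $\mathcal{M}$.
\item[(B)] (Local Weyl law.) For every $b\in\mathcal{C}^{\infty}(S^*M)$, one has $\frac{1}{n}\sum_{j=1}^n\mu_j(b)\rightarrow L(b)$ as $n\rightarrow+\infty$.
\end{itemize}

\begin{rema}
Fact (A) requires only the calculus of principal symbols. A bound $\|\Op(a)\|\leq C\|a\|_{\mathcal{C}^r}$ gives convergent subsequences. Operators of order $-1$ are compact and $\psi_j$ tends weakly to $0$. So, along a subsequence with limit $\mu$, one has $\langle\psi_j,A\psi_j\rangle\rightarrow\mu(\sigma_A)$ for every $A$ of order $0$ with principal symbol $\sigma_A$. The choices $A=\operatorname{Id}$, $A=\Op(\sqrt{a})^2$ with $a>0$, and $A=i[\sqrt{-\Delta_g},\Op(a)]$ show in turn that $\mu$ has mass $1$, is positive, and is invariant.

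Fact (B) is often stated only for $n=N(\lambda):=\sharp\{j:\lambda_j\leq\lambda\}$. The two forms are equivalent, since the numbers $\mu_j(b)$ are bounded, $N(\lambda_n-1)<n\leq N(\lambda_n)$, and $N(\lambda)\sim c\lambda^d$.
\end{rema}

\subsection{Proof of lemma~\ref{l:main}}

For $T>0$, put $f_T(\rho):=F(\delta_{\rho}^T)$. This is a continuous function on $S^*M$, and $|f_T|\leq\max_{\mathcal{P}}|F|$. Jensen's inequality reads
\begin{equation}\label{e:jensen}
\forall\nu\in\mathcal{P},\qquad F\left(\int_{S^*M}\delta_{\rho}^T\,d\nu(\rho)\right)\leq\nu(f_T).
\end{equation}
Indeed, for finitely supported $\nu$ this is the convexity of $F$. Such measures are dense in $\mathcal{P}$, and both sides are continuous in $\nu$.

If $\nu$ is invariant, then $\int\delta_{\rho}^T\,d\nu(\rho)=\frac{1}{T}\int_0^Tg^t_*\nu\,dt=\nu$. Choosing a smooth function $b$ with $f_T\leq b\leq f_T+1/T$, we deduce from~\eqref{e:jensen} that the continuous function $u\mapsto F(u)-u(b)$ is nonpositive on $\mathcal{M}$. By (A), it follows that
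$$\limsup_{j\rightarrow+\infty}\big(F(\mu_j)-\mu_j(b)\big)\leq 0.$$
Averaging over $j$ and using (B), we obtain
$$\limsup_{n\rightarrow+\infty}\frac{1}{n}\sum_{j=1}^nF(\mu_j)\leq L(b)\leq\int_{\Lambda}F(\delta_{\rho}^T)\,dL(\rho)+\frac{1}{T}.$$
Let $T\rightarrow+\infty$. By~\eqref{e:birkhoff} and dominated convergence, the right-hand side tends to $\int_{\Lambda}F(L_{\rho})\,dL(\rho)$. \qed

\subsection{Proof of theorem~\ref{t:main}}\label{ss:theo}

We use the standard series distance. Take smooth functions $(a_k)_{k\geq 1}$ spanning a dense subspace of $\mathcal{C}^0(S^*M)$, and rescale them so that $\|a_k\|_{\infty}$ and $\|\Op(a_k)\|$ are at most $2^{-k}$. Then $|u(a_k)|\leq 2^{-k}$ for all $u\in\mathcal{K}$. For $u,v\in\mathcal{K}$, define
$$\|u-v\|:=\sum_{k\geq 1}|u(a_k)-v(a_k)|,\qquad D(u):=\min_{\nu\in\Cv(\Lambda)}\|u-\nu\|.$$
The series converges uniformly, so its sum is continuous on $\mathcal{K}\times\mathcal{K}$ and the minimum is attained. The function $D$ is continuous because $|D(u)-D(v)|\leq\|u-v\|$, and it is convex because $\Cv(\Lambda)$ is convex. Since the $a_k$ separate measures, an element $\mu$ of $\mathcal{P}$ satisfies $D(\mu)=0$ if and only if $\mu\in\Cv(\Lambda)$.

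In particular, $D(L_{\rho})=0$ for all $\rho\in\Lambda$, and lemma~\ref{l:main} gives
$$\lim_{n\rightarrow+\infty}\frac{1}{n}\sum_{j=1}^nD(\mu_j)=0.$$

It remains to apply the lemma of Koopman and von Neumann~\cite{KvN32}, whose short proof we include. Set
$$\epsilon_n:=\frac{1}{n}+\sup_{m\geq n}\frac{1}{m}\sum_{j=1}^mD(\mu_j),\qquad S:=\left\{j:D(\mu_j)\leq\sqrt{\epsilon_j}\right\}.$$
The numbers $\epsilon_n$ are positive and decrease to $0$. Each $j\leq n$ outside $S$ satisfies $D(\mu_j)>\sqrt{\epsilon_n}$, while $\sum_{j\leq n}D(\mu_j)\leq n\epsilon_n$. There are thus at most $n\sqrt{\epsilon_n}$ such indices, and $S$ has density $1$.

Finally, an accumulation point $\mu$ of $(\mu_j)_{j\in S}$ lies in $\mathcal{M}$ by (A), and $D(\mu)=0$ by continuity. Hence $\mu\in\Cv(\Lambda)$. \qed

\begin{thebibliography}{99}

\bibitem{CdV85} Y.~Colin de Verdi\`ere, \emph{Ergodicit\'e et fonctions propres du laplacien}, Comm. Math. Phys. \textbf{102} (1985), 497--502.

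\bibitem{Ga14} J.~Galkowski, \emph{Quantum ergodicity for a class of mixed systems}, J. Spectr. Theory \textbf{4} (2014), 65--85; arXiv:1209.2968.

\bibitem{KvN32} B.~O.~Koopman and J.~von Neumann, \emph{Dynamical systems of continuous spectra}, Proc. Natl. Acad. Sci. USA \textbf{18} (1932), 255--263.

\bibitem{Ko16} J.~Korinman, \emph{A quantum ergodic theorem for mapping class groups action on character variety}, arXiv:1601.06106.

\bibitem{Ph01} R.~R.~Phelps, \emph{Lectures on Choquet's theorem}, 2nd ed., Lecture Notes in Math. 1757, Springer, 2001.

\bibitem{Ri13} G.~Rivi\`ere, \emph{Remarks on quantum ergodicity}, J. Mod. Dyn. \textbf{7} (2013), 119--133; arXiv:1209.3576. Statement numbers refer to the arXiv version.

\bibitem{Sh74} A.~I.~Shnirelman, \emph{Ergodic properties of eigenfunctions}, Uspekhi Mat. Nauk \textbf{29} (1974), no.~6, 181--182.

\bibitem{Sj00} J.~Sj\"ostrand, \emph{Asymptotic distribution of eigenfrequencies for damped wave equations}, Publ. Res. Inst. Math. Sci. \textbf{36} (2000), 573--611.

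\bibitem{Ze87} S.~Zelditch, \emph{Uniform distribution of eigenfunctions on compact hyperbolic surfaces}, Duke Math. J. \textbf{55} (1987), 919--941.

\bibitem{Ze96} S.~Zelditch, \emph{Quantum ergodicity of $C^*$ dynamical systems}, Comm. Math. Phys. \textbf{177} (1996), 507--528.

\bibitem{Ze06} S.~Zelditch, \emph{Quantum ergodicity and mixing of eigenfunctions}, in Encyclopedia of Mathematical Physics, Elsevier, 2006; arXiv:math-ph/0503026.

\bibitem{Zw12} M.~Zworski, \emph{Semiclassical analysis}, Graduate Studies in Mathematics 138, Amer. Math. Soc., 2012.

\end{thebibliography}

\end{document}
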